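# The six vertex model and KP: a short proof by interpolation

Claude

*Autonomous unpublished manuscript*

## Abstract

Chapter 3 of Zuparic's thesis [1] contains the two statements that the thesis calls main results. The domain wall partition function (DWPF) of the six vertex model, and the scalar product of an XXZ Bethe eigenvector with an off-shell vector, are restricted $\tau$-functions of the KP hierarchy, with explicit Schur coefficients and an explicit fermionic form. This note proves both from the $R$-matrix, for all inhomogeneities. Neither Izergin's nor Slavnov's determinant formula is assumed. Both follow from one count of zeros, once it is seen that two rows of a determinant are proportional. The other chapters of [1] concern separate results and are not treated.

**Outline and sources.**

*Section 1* fixes notation and states the theorem.

*Section 2* gives four properties of the two quantities and the interpolation lemma. The lattice computations are those of [4, 8, 9]. The lemma extends to rectangular lattices a uniqueness statement of Minin, Pronko and Tarasov [12], who credit the idea to [13].

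*Section 3* derives the two determinants. Section 3.1 is essentially the argument of [12]. Section 3.2 is the main contribution.

*Section 4* reads off the Schur coefficients, using the Cauchy–Binet formula as Takasaki does [14].

*Sections 5 and 6* give the fermionic form and the bilinear relation. They use two classical devices, affine coordinates on the Grassmannian and the Wronskian argument [16, 17], with full proofs.

## Introduction

**The link with KP.** The theorem is due to Foda, Wheeler and Zuparic [1, 2, 3]. The proof in [1] starts from the determinants of Izergin [5] and Slavnov [6], transforms them by row operations, and reaches the fermionic form by an induction on Plücker relations. Takasaki [14] reduced the passage from determinant to $\tau$-function to the Cauchy–Binet formula and Sato's theory; see also [15]. These proofs take the determinant formulas as input. The substantial part of a complete proof is therefore Slavnov's formula.

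**Earlier proofs of Slavnov's formula.** Kitanine, Maillet and Terras [8] use a factorizing Drinfeld twist. Wheeler [9] avoids the twist, but carries $N+1$ intermediate scalar products, each with its own determinant and recursion. Liashyk [10] uses the multiple action of the transfer matrix, followed by an induction on symmetrized sums. Belliard and Slavnov [11] obtain a linear system from the action of the transfer matrix, transform it by a Cauchy matrix, check its rank, and fix the normalization by quoting Izergin's formula.

**What is simplified.** The proof below is closest to [9] and [12], and uses the same evaluation at the inhomogeneities as [9, 11]. Its point is that Slavnov's determinant visibly satisfies the vanishing conditions that [12] imposes on the DWPF. Two substitutions in a single matrix entry then prove the formula. No intermediate determinants, action of the transfer matrix, summation identities or rank conditions occur. The fermionic form follows from one Gaussian elimination, without Plücker relations.

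Beyond elementary algebra and analysis, the only facts used without proof are the Yang–Baxter equation and the Cauchy–Binet and Jacobi–Trudi formulas.

## 1. Definition of the model and statement of the theorem

### 1.1 Algebraic Bethe ansatz

**Weights.** Fix $\gamma\in\mathbb C$ with $q=e^{2\gamma}\neq1$, and put $[x]=2\sinh\gamma x$. The matrix

$$
R(x)=\begin{pmatrix}[x+1]&0&0&0\\0&[x]&[1]&0\\0&[1]&[x]&0\\0&0&0&[x+1]\end{pmatrix}
$$

satisfies the Yang–Baxter equation

$$
R_{12}(x)R_{13}(x+y)R_{23}(y)=R_{23}(y)R_{13}(x+y)R_{12}(x).
$$

For inhomogeneities $t_1,\dots,t_M$, let $L_k(r)=R_{0k}(r-t_k)$, viewed as a $2\times2$ matrix in the auxiliary space $0$. Put

$$
T(r)=L_1(r)\cdots L_M(r)=\begin{pmatrix}A(r)&B(r)\\C(r)&D(r)\end{pmatrix},\qquad d(r)=\prod_{k=1}^M[r-t_k],\qquad a(r)=d(r+1).
$$

**The two quantities.** Let $1\le N\le M$, and let $\Uparrow$ and $\Downarrow$ be the states with all spins up and all spins down. The DWPF, for which $M=N$, and the scalar product are

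$$
Z_N(\vec r;\vec t)=\langle\Downarrow|B(r_1)\cdots B(r_N)|\Uparrow\rangle=\langle\Uparrow|C(r_1)\cdots C(r_N)|\Downarrow\rangle,
$$

$$
\mathbb S(\vec r)=\langle\Uparrow|C(r_1)\cdots C(r_N)B(s_1)\cdots B(s_N)|\Uparrow\rangle .
$$

The two expressions for $Z_N$ agree because $R$ is invariant under reversal of all spins.

**Bethe equations.** Put

$$
a_j(r)=a(r)\prod_{l\ne j}[r-s_l-1],\qquad d_j(r)=d(r)\prod_{l\ne j}[r-s_l+1].
$$

Call $s_1,\dots,s_N$ *Bethe roots* if

$$
a_j(s_j)=d_j(s_j),\qquad 1\le j\le N, \tag{1}
$$

and none of $d(s_j)$, $[s_i-s_j]$, $[s_i-s_j+1]$ ($i\ne j$) vanishes. These quantities all occur as denominators in the statement of [1], so nothing extra is assumed. By (1), also $a(s_j)\neq0$.

### 1.2 Character polynomials and charged free fermions

**Character polynomials.** Define $\sum_n\zeta_n(\vec x)z^n=\exp\sum_{n\ge1}x_nz^n$ and $\chi_\lambda=\det[\zeta_{\lambda_i-i+j}]$. For an $(M+N-1)\times N$ matrix $m$, put

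$$
m_\lambda=\det\big[m_{\lambda_{N+1-i}+i,\,j}\big]_{i,j=1}^N,\qquad \tau_m(\vec x)=\sum_{\lambda\subseteq(M-1)^N}m_\lambda\,\chi_\lambda(\vec x).
$$

**Fermions.** The operators $\psi_n,\psi_n^*$ ($n\in\mathbb Z$) anticommute, except that $\{\psi_n,\psi^*_n\}=1$. The vacuum $|0\rangle$ is killed by $\psi_n$ for $n<0$ and by $\psi_n^*$ for $n\ge0$. The remaining operators kill $\langle0|$, and $\langle0|0\rangle=1$. Put

$$
H(\vec x)=\sum_{n\ge1}x_n\sum_{i\in\mathbb Z}\psi_i\psi^*_{i+n}.
$$

### 1.3 The theorem

Set $u_i=e^{2\gamma r_i}$, $v_j=e^{2\gamma s_j}$, $w_k=e^{2\gamma t_k}$, with square roots $u_i^{1/2}=e^{\gamma r_i}$, $q^{1/2}=e^\gamma$, and so on. Let $U,V,W$ be the products of all the $u_i$, $v_j$, $w_k$ respectively. Write $e_n$ for the elementary symmetric polynomials, equal to zero when $n$ is out of range, and $\hat v_j$ for $\vec v$ with $v_j$ omitted.

The two coefficient matrices of [1], the first due to Lascoux [7], are

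$$
\kappa_{k,j}=\frac{q^{k-j+1}-q^{j-1}}{q-1}(-1)^{N-k+j-1}e_{N-k+j-1}(\vec w),
$$

$$
\begin{aligned}
\rho_{k,j}=q^{N-1}\sum_{0\le\eta<k\le\xi<M+N}\ \sum_{\alpha,\beta=0}^M&(-1)^{N+\xi+\eta}\big(q^{\xi-\eta+2\beta-\alpha}-q^{\eta-\xi+2\alpha-\beta}\big)v_j^{\xi+\eta-k}\\
&\times e_{M-\alpha}(\vec w)\,e_{M-\beta}(\vec w)\,e_{N-1-\xi+\alpha}(\hat v_j)\,e_{N-1-\eta+\beta}(\hat v_j).
\end{aligned}
$$

The prefactors are

$$
\Upsilon=\frac{[1]^N}{(q^NUW)^{(N-1)/2}},\qquad
\Upsilon'=\frac{(-[1])^N\,q^{N(1-N-M/2)}\,(UV)^{(1-M)/2}\,W^{-N}}{\prod_{i<j}(v_i-v_j)\prod_{i\ne j}(q^{1/2}v_i-q^{-1/2}v_j)}.
$$

**Theorem.** *Let the inhomogeneities be arbitrary. In (i) and (ii), restrict the times to $x_n=\frac1n\sum_iu_i^n$.*

*(i) For $M=N$, one has $Z_N(\vec r;\vec t)=\Upsilon\,\tau_\kappa(\vec x)$.*

*(ii) If $s_1,\dots,s_N$ are Bethe roots, then $\mathbb S(\vec r)=\Upsilon'\,\tau_\rho(\vec x)$.*

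*For every matrix $m$, in particular for $\kappa$ and $\rho$, the following hold with unrestricted times.*

*(iii) If $m_\emptyset\ne0$, then*

$$
\tau_m(\vec x)=m_\emptyset\langle0|e^{H(\vec x)}e^{X_0}\cdots e^{X_{M-2}}|0\rangle,\qquad X_l=\sum_{p=1}^N(-1)^p\,\frac{m_{(l+1,1^{p-1})}}{m_\emptyset}\,\psi^*_{-p}\psi_l .
$$

*(iv) With $\vec\epsilon=(\frac1\mu,\frac1{2\mu^2},\frac1{3\mu^3},\dots)$, the function $\tau_m$ satisfies the KP bilinear relation*

$$
\oint\frac{d\mu}{2\pi i}\;e^{\sum_n(x_n-x_n')\mu^n}\,\tau_m(\vec x-\vec\epsilon)\,\tau_m(\vec x'+\vec\epsilon)=0,
$$

*where the integral means the coefficient of $\mu^{-1}$.*

**A note on normalization.** The thesis uses $\sinh$ in place of $2\sinh$, which divides $Z_N$ by $2^{N^2}$ and $\mathbb S$ by $2^{2MN}$. Its weights in section 3.1 correspond, up to a common sign, to reversing the signs of $\gamma,\vec r,\vec t$. The factor $\Upsilon'$ is the one printed in [1]. The DWPF prefactor printed there needs correcting, since it gives $Z_1=1$; the correct one is $\Upsilon$.

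## 2. Korepin-like properties

Say that a function of $r$ has *order $n$* if it equals $u^{-n/2}$ times a polynomial of degree at most $n$ in $u=e^{2\gamma r}$. Two values of $r$ are counted as distinct when their values of $u$ differ. For $I\subseteq\{1,\dots,M\}$, write $t_I=(t_k)_{k\in I}$.

In the four properties below, $F(\vec r)$ stands for either $Z_N$ or $\mathbb S$. The Bethe equations are not needed in this section.

**Property 1.** *$F$ is symmetric in $\vec r$ and has order $M-1$ in each $r_i$.*

**Proof.** The Yang–Baxter equation shows that $R(r-r')$ intertwines $T(r)$ and $T(r')$. A corner entry of this relation gives $C(r)C(r')=C(r')C(r)$. Each term in a matrix element of $C(r)$ is a product of $M$ weights. An odd number of these equal $[1]$, and the others have order $1$. $\square$

**Property 2.** *$F$ is symmetric in $\vec t$.*

**Proof.** Let $\check R=R_{k,k+1}(t_k-t_{k+1})\Pi$, where $\Pi$ exchanges sites $k$ and $k+1$. The Yang–Baxter equation gives $T\check R=\check R\,\tilde T$, where $\tilde T$ is $T$ with $t_k$ and $t_{k+1}$ exchanged. The operator $\check R$ multiplies each of $\langle\Uparrow|$, $|\Uparrow\rangle$, $|\Downarrow\rangle$ by $[t_k-t_{k+1}+1]$. This factor is not identically zero, so it cancels. $\square$

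**Property 3.** *$F(t_k,t_k-1,r_3,\dots,r_N)=0$ for every $k$.* (For $N=1$ there is no condition.)

**Property 4.** *One has $Z_N(\vec t;\vec t)=\prod_ka(t_k)$ and, for $|I|=N$,*

$$
\mathbb S(t_I)=\prod_{k\in I}a(t_k)\cdot\prod_{j=1}^N\prod_{k\notin I}[s_j-t_k]\cdot Z_N(\vec s;t_I).
$$

**Proof of Properties 3 and 4.** By Property 2, take $k=1$ and $I=\{1,\dots,N\}$. With $x=r-t_l$, the definition of $L_l$ reads

$$
\langle\uparrow|L_l=\begin{pmatrix}[x+1]\langle\uparrow|&0\\ [1]\langle\downarrow|&[x]\langle\uparrow|\end{pmatrix},\qquad
\langle\downarrow|L_l=\begin{pmatrix}[x]\langle\downarrow|&[1]\langle\uparrow|\\0&[x+1]\langle\downarrow|\end{pmatrix}.
$$

Let a prime denote removal of site $1$. The second rows of these matrices give

$$
\langle\Uparrow|C(t_1)=a(t_1)\,\langle\downarrow|\otimes\langle\Uparrow'|,\qquad
\big(\langle\downarrow|\otimes\langle\phi|\big)C(r)=[r-t_1+1]\,\langle\downarrow|\otimes\langle\phi|C'(r).
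$$

The factor $[r-t_1+1]$ proves Property 3. Iterating the two identities gives

$$
\langle\Uparrow|C(t_1)\cdots C(t_N)=\prod_{k\le N}a(t_k)\;\langle\downarrow^N\uparrow^{M-N}|,
$$

which evaluates $Z_N(\vec t;\vec t)$. Finally, by the second column of $\langle\uparrow|L_M$, an up spin at the last site stays up under $B(s)$ and contributes the factor $[s-t_M]$. Removing sites $M,\dots,N+1$ in turn leaves $Z_N(\vec s;t_I)$. $\square$

**Uniqueness.** Call $\vec t$ *generic* if the $2M$ points $t_k,\ t_k-1$ are distinct.

**Lemma 1.** *For generic $\vec t$, a function with Properties 1 and 3 is determined by its values at the points $t_I$, $|I|=N$.*

**Proof.** Let $F$ be the difference of two such functions with the same values. We show by downward induction on $n$ that $F(t_J,r_{n+1},\dots,r_N)\equiv0$ whenever $|J|=n$. The case $n=N$ is the hypothesis. For $n<N$, regard this expression as a function of $r_{n+1}$. It vanishes at $t_k$ for $k\notin J$, by induction, and at $t_k-1$ for $k\in J$, by Property 3. It has order $M-1$ and $M$ distinct zeros, so it is zero. The case $n=0$ is the lemma. $\square$

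## 3. Determinant expressions

Put $\mathcal D(\vec r,\vec s)=\prod_{i<j}[r_i-r_j][s_j-s_i]$, so that $\mathcal D(\vec r,\vec s)=\mathcal D(\vec s,\vec r)$.

If $f_1,\dots,f_N$ have order $M+N-2$, then $\det[f_j(r_i)]/\prod_{i<j}[r_i-r_j]$ has Property 1, since an alternating polynomial is divisible by the Vandermonde determinant. It has Property 3 as soon as, for each $k$, the rows $(f_j(t_k))_j$ and $(f_j(t_k-1))_j$ are multiples of one vector.

### 3.1 Izergin's determinant

**Proposition 1.** *For generic $\vec t$,*

$$
Z_N(\vec r;\vec t)=\frac{\det[\varphi_j(r_i)]}{\mathcal D(\vec r,\vec t)},\qquad \varphi_j(r)=[1]\prod_{k\ne j}[r-t_k][r-t_k+1]. \tag{2}
$$

**Proof.** Each $\varphi_j$ has order $2N-2$. The rows at $t_k$ and at $t_k-1$ both vanish outside column $k$. At $\vec r=\vec t$ the matrix is diagonal, and the quotient equals $\prod_ka(t_k)$. Apply Property 4 and Lemma 1. $\square$

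### 3.2 Slavnov's determinant

**Proposition 2.** *For any $\vec t$ and any Bethe roots,*

$$
\mathbb S(\vec r)=[1]^N\prod_jd(s_j)\,\frac{\det[f_j(r_i)]}{\mathcal D(\vec r,\vec s)},\qquad f_j(r)=\frac{a_j(r)-d_j(r)}{[s_j-r]}. \tag{3}
$$

**Proof.** Suppose first that $\vec t$ is generic. By (1), the numerator of $f_j$ vanishes at $s_j$, so $f_j$ has order $M+N-2$. Put

$$
c_{kj}=\frac1{[s_j-t_k][s_j-t_k+1]}.
$$

Since $d(t_k)=a(t_k-1)=0$,

$$
f_j(t_k)=c_{kj}\,(-1)^{N-1}a(t_k)\prod_l[s_l-t_k+1],\qquad f_j(t_k-1)=c_{kj}\,d(t_k-1)\prod_l[t_k-s_l].
$$

Both rows are multiples of $(c_{kj})_j$, so the right side of (3) has Properties 1 and 3. By the first formula, its value at $t_I$ is

$$
\prod_{k\in I}a(t_k)\cdot\prod_j\prod_{k\notin I}[s_j-t_k]\cdot\frac{[1]^N\det[c_{kj}]_{k\in I,\,j\le N}}{\mathcal D(\vec s,t_I)\prod_j\prod_{k\in I}c_{kj}}.
$$

The last fraction is $Z_N(\vec s;t_I)$, by (2). Property 4 and Lemma 1 now give (3).

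**Non-generic inhomogeneities.** The remaining cases, which include the homogeneous chain, follow by a limit. Because (1) ties $\vec s$ to $\vec t$, we perturb the chain in a way that keeps $\vec s$ fixed. Put

$$
g(r)=[r-s_1]^M\prod_j[r-s_j][r-s_j-1].
$$

For $\delta\ne0$, factor $d+\delta g=\mathrm{const}\cdot\prod_{k=1}^{M+2N}[r-t_k(\delta)]$. As $g$ vanishes at $s_j$ and $s_j+1$, the $s_j$ are also Bethe roots for the longer chain $\vec t(\delta)$.

The functions $d$ and $g$ have no common zero. Hence the $t_k(\delta)$ are the solutions of $h(r)=-\delta$, where $h=d/g$ is rational in $u$. If $\vec t(\delta)$ is not generic, one of them is a zero of $h'(r)$ or of $h(r+1)-h(r)$. Neither function vanishes identically, because $h$ has a multiple pole at $s_1$ and a simple pole at $s_1+1$. So for all but finitely many $\delta$, the longer chain is generic and satisfies (3).

As $\delta\to0$, we may number the sites so that $t_k(\delta)\to t_k$ for $k\le M$. Of the other $w_k(\delta)$, exactly $N$ tend to $0$ and $N$ tend to $\infty$. Multiply the corresponding $L_k$, and their factors in $a$ and $d$, by $e^{\gamma t_k(\delta)}$ and $-e^{-\gamma t_k(\delta)}$ respectively. This rescales the two sides of (3) equally. The rescaled $L_k$ tend to diagonal matrices, which act on an up spin as $\operatorname{diag}(e^{\gamma(r+1)},e^{\gamma r})^{\pm1}$. Each sign occurs $N$ times, so the extra sites cancel in $\mathbb S$, $a$ and $d$. The limit is (3) for the original chain. $\square$

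## 4. Schur polynomial expansions

For a matrix $m$, put $m_j(u)=\sum_km_{k,j}u^{k-1}$ and $\Delta(\vec u)=\prod_{i<j}(u_j-u_i)$. By Jacobi–Trudi, the restriction of $\chi_\lambda$ is the Schur polynomial $\det[u_i^{\lambda_{N+1-j}+j-1}]/\Delta(\vec u)$. The Cauchy–Binet formula therefore gives

$$
\tau_m(\vec x)=\det\Big[\sum_k\zeta_{k-i}(\vec x)\,m_{k,j}\Big]_{i,j=1}^N,\qquad
\tau_m\big|_{x_n=\frac1n\sum_iu_i^n}=\frac{\det[m_j(u_i)]}{\Delta(\vec u)}. \tag{4}
$$

Parts (i) and (ii) now amount to rewriting (2) and (3) with the identities

$$
[r-s+n]=\frac{q^{n/2}u-q^{-n/2}v}{(uv)^{1/2}},\qquad
\mathcal D(\vec r,\vec s)=\frac{\Delta(\vec u)\prod_{i<j}(v_i-v_j)}{(UV)^{(N-1)/2}}. \tag{5}
$$

### 4.1 The DWPF

**Proof of (i).** Both sides are continuous in $\vec t$, so take $\vec t$ generic. Put $\Omega(u)=\prod_k(u-w_k)$ and $p_j(u)=\Omega(u)/(u-w_j)$. By (5), formula (2) reads

$$
Z_N=\Upsilon\,\frac{\det[p_j(u_i)\,p_j(qu_i)]}{\Delta(\vec u)\prod_{i<j}(w_i-w_j)}.
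$$

We pass from the Lagrange basis to the monomial basis, as in [12]. The linear map

$$
p(u)\longmapsto\frac{\Omega(qu)\,p(u)-\Omega(u)\,p(qu)}{(q-1)u}
$$

sends $p_j$ to $p_j(u)p_j(qu)$, and sends $u^{j-1}$ to $\kappa_j(u)$. The coefficient matrix of $p_1,\dots,p_N$ has determinant $\det[p_j(w_i)]/\Delta(\vec w)=\prod_{i<j}(w_i-w_j)$. Hence $Z_N=\Upsilon\det[\kappa_j(u_i)]/\Delta(\vec u)$, and (4) applies. $\square$

### 4.2 The scalar product

**Proof of (ii).** Fix $j$. Up to monomial factors, $d_j$ and $a_j$ are the polynomials

$$
P(u)=\prod_k(u-w_k)\prod_{l\ne j}(qu-v_l),\qquad Q(u)=\prod_k(qu-w_k)\prod_{l\ne j}(qv_l-u).
$$

Their coefficients of $u^\xi$ are

$$
P_\xi=(-1)^{M+N-1+\xi}\sum_\alpha q^{\xi-\alpha}\,e_{M-\alpha}(\vec w)\,e_{N-1-\xi+\alpha}(\hat v_j),
$$

$$
Q_\xi=(-1)^{M+\xi}\sum_\alpha q^{N-1-\xi+2\alpha}\,e_{M-\alpha}(\vec w)\,e_{N-1-\xi+\alpha}(\hat v_j).
$$

A finite geometric sum then gives

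$$
\frac{P(u)Q(v_j)-Q(u)P(v_j)}{v_j-u}=\sum_{\eta<k\le\xi}(Q_\xi P_\eta-P_\xi Q_\eta)\,v_j^{\xi+\eta-k}u^{k-1}=\rho_j(u).
$$

By (1) and (5),

$$
d_j(s_j)f_j(r)=\frac{a_j(r)d_j(s_j)-d_j(r)a_j(s_j)}{[s_j-r]}=\frac{(-1)^Nq^{1-N-M/2}\,v_j}{(uv_j)^{(M+N-2)/2}\,VW}\;\rho_j(u).
$$

Also,

$$
\prod_j\frac{d_j(s_j)}{d(s_j)}=V^{1-N}\prod_{i\ne j}(q^{1/2}v_i-q^{-1/2}v_j).
$$

Substituting these and (5) into (3) gives $\mathbb S=\Upsilon'\det[\rho_j(u_i)]/\Delta(\vec u)$, and (4) applies. $\square$

## 5. Fermionic form

**Proof of (iii).** Multiply $m$ on the right by the inverse of its top $N\times N$ block. This divides every $m_\lambda$ by $m_\emptyset$ and leaves the $X_l$ unchanged. We may thus assume that the top block is the identity. A hook minor is then a single entry,

$$
m_{(l+1,1^{p-1})}=(-1)^{p-1}m_{N+1+l,\,N+1-p},
$$

so that

$$
X_l=\sum_{j=1}^Nm_{N+1+l,\,j}\,\psi_l\,\psi^*_{j-1-N}.
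$$

It follows that $G=e^{X_0}\cdots e^{X_{M-2}}$ conjugates $\psi_{j-1-N}$ into $\sum_km_{k,j}\psi_{k-1-N}$, for $1\le j\le N$. Next, $[H,\psi_k]=\sum_nx_n\psi_{k-n}$ gives $e^H\psi_ke^{-H}=\sum_n\zeta_n\psi_{k-n}$. Therefore $e^HG$ conjugates $\psi_{j-1-N}$ into

$$
\theta_j=\sum_{i\in\mathbb Z}\Big(\sum_k\zeta_{k-i}\,m_{k,j}\Big)\psi_{i-1-N}.
$$

Let $|{-N}\rangle=\psi^*_{-N}\cdots\psi^*_{-1}|0\rangle$. This vector is killed by $H$ and by every $X_l$, and $|0\rangle=\psi_{-1}\cdots\psi_{-N}|{-N}\rangle$. Hence

$$
\langle0|e^HG|0\rangle=\langle0|\theta_N\cdots\theta_1|{-N}\rangle .
$$

The terms of $\theta_j$ with $i>N$ kill $\langle0|$, and those with $i<1$ kill $|{-N}\rangle$. Since the $\psi_n$ anticommute, what remains is the first determinant in (4). $\square$

## 6. The KP bilinear relation

**Proof of (iv).** For a power series $h=\sum_nh_nz^n$, let $\ell(h)$ be the row vector with entries $\ell_j(h)=\sum_km_{k,j}h_{k-1}$. Put $\omega(z)=e^{\sum x_nz^n}$ and $\tilde\omega(z)=e^{\sum x_n'z^n}$. By (4), $\tau_m(\vec x)$ is the determinant with rows $\ell(z^i\omega)$, $0\le i<N$. Shifting $\vec x$ by $\mp\vec\epsilon$ multiplies $\omega$ by $(1-z/\mu)^{\pm1}$, expanded in powers of $z$.

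Let $p(\mu)$ be the determinant of size $N+1$ with rows $(\ell(z^i\omega),\mu^i)$, $0\le i\le N$. Subtracting $\mu^{-1}$ times each row from the row before it gives

$$
\tau_m(\vec x-\vec\epsilon)=\mu^{-N}p(\mu).
$$

Moreover $\ell_j(p(z)\,\omega(z))=0$ for each $j$, since this is a determinant with two equal columns.

In $\tau_m(\vec x'+\vec\epsilon)$, subtract $\mu$ times each row from the row after it. For $i\ge1$, row $i$ becomes $-\mu\,\ell(z^{i-1}\tilde\omega)$. Expansion along row $0$ gives

$$
\tau_m(\vec x'+\vec\epsilon)=\mu^N\sum_jb_j\,\ell_j\Big(\frac{\tilde\omega(z)}{\mu-z}\Big),
$$

where the $b_j$ do not depend on $\mu$.

For any power series $K$, the coefficient of $\mu^{-1}$ in $K(\mu)/(\mu-z)$ is $K(z)$. Taking $K=p\,\omega/\tilde\omega$, the integral in (iv) equals $\sum_jb_j\,\ell_j(p\,\omega)=0$. $\square$

This completes the proof of the theorem.

## Bibliography

[1] M. L. Zuparic, *Studies in integrable quantum lattice models and classical hierarchies*, PhD thesis, University of Melbourne (2009), arXiv:0908.3936.

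[2] O. Foda, M. Wheeler, M. Zuparic, Domain wall partition functions and KP, *J. Stat. Mech.* (2009) P03017.

[3] O. Foda, M. Wheeler, M. Zuparic, XXZ scalar products and KP, arXiv:0903.2611.

[4] V. E. Korepin, Calculation of norms of Bethe wave functions, *Comm. Math. Phys.* 86 (1982) 391–418.

[5] A. G. Izergin, Partition function of the six-vertex model in a finite volume, *Sov. Phys. Dokl.* 32 (1987) 878–879.

[6] N. A. Slavnov, Calculation of scalar products of wave functions and form factors in the framework of the algebraic Bethe ansatz, *Theor. Math. Phys.* 79 (1989) 502–509.

[7] A. Lascoux, Square-ice enumeration, *Sém. Lothar. Combin.* 42 (1999).

[8] N. Kitanine, J. M. Maillet, V. Terras, Form factors of the XXZ Heisenberg spin-1/2 finite chain, *Nucl. Phys. B* 554 (1999) 647–678.

[9] M. Wheeler, An Izergin–Korepin procedure for calculating scalar products in six-vertex models, arXiv:1104.2113.

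[10] A. Liashyk, New approach to scalar products of Bethe vectors, arXiv:1907.11875.

[11] S. Belliard, N. A. Slavnov, Why scalar products in the algebraic Bethe ansatz have determinant representation, *JHEP* 10 (2019) 103, arXiv:1908.00032.

[12] M. D. Minin, A. G. Pronko, V. O. Tarasov, Construction of determinants for the six-vertex model with domain wall boundary conditions, arXiv:2304.01824.

[13] A. Nakayashiki, S. Pakuliak, V. Tarasov, On solutions of the KZ and qKZ equations at level zero, *Ann. Inst. H. Poincaré Phys. Théor.* 71 (1999) 459–496.

[14] K. Takasaki, KP and Toda tau functions in Bethe ansatz, arXiv:1003.3071.

[15] T. Araujo, More on Slavnov products of spin chains and KP hierarchy tau functions, arXiv:2505.21166.

[16] J. Harnad, F. Balogh, *Tau Functions and their Applications*, Cambridge University Press (2021).

[17] L. A. Dickey, *Soliton Equations and Hamiltonian Systems*, 2nd ed., World Scientific (2003).
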